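\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Uad}{\mathcal{U}_{ad}}
\newcommand{\be}{\mathbf{e}}
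\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\hu}{\widehat u}

\begin{document}

\begin{center}
{\Large\bf Optimal bilinear control of stochastic nonlinear Schr\"odinger equations:\\ general noise and the necessity of relaxation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small{\bf Abstract.}
We consider the bilinear control problem for stochastic nonlinear Schr\"odinger equations with conservative noise and $L^2$ data. We treat the mass-subcritical case, the defocusing mass-critical case, and the focusing mass-critical case below the ground state. We prove that a relaxed optimal control exists and satisfies the first order Lagrange condition, assuming only that the noise coefficients and the potentials are bounded. Earlier results required noise that is constant in space. We then show that relaxation cannot be dispensed with: there are smooth data for which no optimal control is adapted to the driving Brownian motion. On the other hand, if the cost contains a tracking term, an adapted optimal control exists and is unique for a dense $G_\delta$ set of targets.}
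\end{quote}

\section{Introduction}

The subject of this paper is the controlled equation
\begin{equation}\label{eq-x}
\begin{split}
i\,dX&=\big(\Delta X+\lambda|X|^{\alpha-1}X-i\mu X+(V_0+u\cdot V)X\big)dt+iX\,dW,\\
X(0)&=X_0,
\end{split}
\end{equation}
on $(0,T)\times\R^d$, $d\ge1$. Here $\alpha>1$, and $\lambda=1$ and $\lambda=-1$ give the focusing and the defocusing equation. The potentials $V_0$ and $V=(V_1,\dots,V_m)$ are real, and the control $u(t)$ takes values in $\R^m$. The noise and its It\^o correction are
\[
W(t,x)=\sum_{j=1}^N\mu_je_j(x)\beta_j(t),\qquad \mu(x)=\frac12\sum_{j=1}^N|\mu_j|^2e_j^2(x),\qquad 1\le N\le\infty,
\]
with $\mu_j$ purely imaginary, $e_j$ real, and $\beta_j$ independent real Brownian motions. Thus the noise is a real random potential in the Stratonovich sense, and the mass $|X(t)|_{L^2}$ is conserved. One wants to bring $X$ close to prescribed targets at a small cost in $\int|u|^2dt$.

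For mass-subcritical exponents $\alpha<1+\frac4d$, global well-posedness goes back to \cite{BD99,BRZ14}, and Hornung \cite{H18} proved it for bounded $e_j$. For the critical exponent $\alpha=1+\frac4d$, \cite{H18} gives local solutions. Global solutions in the defocusing critical case were obtained from Dodson's deterministic theory by Fan and Xu \cite{FX21} for $d=1$ and by Zhang \cite{Z23} for all $d$, under regularity and decay conditions on the noise. See \cite{FXZ21} for long time behavior.

The control problem was introduced by Barbu, R\"ockner and Zhang \cite{BRZ18}, who describe the existence of an optimal control as largely open. They constructed a \emph{relaxed} optimal control, that is, one defined on another filtered probability space, and derived a first order condition, for $2\le\alpha<1+\frac4d$ and $H^1$ data. The closest work to ours is that of Zhang \cite{Z20}, who reached $L^2$ data, all subcritical exponents and the defocusing critical case. An analogous problem on graphs is studied in \cite{CLZ22}.

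Two questions remain after \cite{BRZ18,Z20}. First, both papers assume for the first order condition that the $e_j$ are constants, so that the noise only multiplies the solution by a random phase. The obstacle is the integrability of the linearized flow. Can the noise depend on $x$? Second, is there an optimal control on the given probability space?

We answer the first question positively, for merely bounded $e_j$ and $V_k$. As in \cite{FX21}, we treat the stochastic convolution as a perturbation of the deterministic equation, and we bound it by the stochastic Strichartz estimate of \cite{BM14,H18}. The key point is that the number of time intervals on which this perturbation is small has exponential moments of all orders. The linearized flow grows by a bounded factor per interval, so it has all moments. A similar count is used for rough differential equations in \cite{CLL13}.

The answer to the second question is negative. In our example the optimal controls are two opposite processes which spiral out of the origin at time zero, and the Brownian motion determines the pair but cannot select one of them. The loss of information is that of Tsirelson's equation \cite{T75}, and the spiral is a discrete relative of the tangential motion of Cox and Robinson \cite{CR22}. Wang and Zhang \cite{WZ17} gave a finite dimensional control problem without a strong optimizer by putting Tsirelson's discontinuous functional into the cost. That device is not available here, since the cost has a prescribed form and is, in our example, a smooth function of the control path.

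\paragraph{Notations.}
We write $L^p=L^p(\R^d;\mathbb C)$ and $(y,z)={\rm Re}\int y\bar z\,dx$. All dualities and adjoints are real. Put
\[
p=\alpha+1,\qquad q=\frac{4(\alpha+1)}{d(\alpha-1)},
\]
and, for an interval $J$,
\[
\cE(J)=C_b(J;L^2)\cap L^q(J;L^p),\qquad \cN(J)=L^1(J;L^2)+L^{q'}(J;L^{p'}).
\]
The norm of $\cE(J)$ is the sum of the two norms, and $\cE=\cE([0,T])$, $\cN=\cN([0,T])$. Let $\HH$ be the Hilbert space of square summable families $(Z_k)_{k\le N}$ in $L^2$. We abbreviate
\[
F(z)=-i\lambda|z|^{\alpha-1}z,\qquad b_u=-\mu-i(V_0+u\cdot V),\qquad \be y=(\mu_ke_ky)_{k\le N},
\]
and, with $S(t)=e^{-it\Delta}$,
\[
\cD g(t)=\int_0^tS(t-s)g(s)ds,\qquad \cM\Theta(t)=\sum_k\int_0^tS(t-s)\Theta_k(s)d\beta_k(s).
\]
Constants $C$ may depend on the data and on exponents, but never on the control or on the probability space. Statement numbers in \cite{Z20} refer to its arXiv version.

\section{Formulation of main results}

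We use two hypotheses.
\begin{enumerate}
\item[(H1)] $V_0,\dots,V_m$ and the $e_j$ belong to $L^\infty(\R^d;\R)$, and $\sum_j|\mu_j|^2|e_j|_{L^\infty}^2<\infty$.
\item[(H2)] $X_0\in L^2$, and one of the following holds:

(a) $1<\alpha<1+\frac4d$ and $\lambda=\pm1$;

(b) $\alpha=1+\frac4d$ and $\lambda=-1$;

(c) $\alpha=1+\frac4d$, $\lambda=1$ and $|X_0|_{L^2}<|Q|_{L^2}$, where $Q$ is the positive radial ground state of $\Delta Q-Q+Q^{1+4/d}=0$.
\end{enumerate}
The threshold in (c) cannot be raised. For zero potentials and constant $e_j$, the pseudo-conformal solution of mass $|Q|_{L^2}$ blows up.

A \emph{basis} is a filtered probability space satisfying the usual conditions, together with a Brownian motion $\beta=(\beta_j(t))_{j\le N,\,t\ge0}$ relative to its filtration $(\cF_t)$. On the \emph{original basis}, $(\cF_t)$ is the augmented natural filtration of $\beta$. Fix a nonempty compact convex set $K\subset\R^m$. A \emph{control} on a basis is a progressively measurable $K$-valued process, and $\Uad$ is the set of controls on the original basis.

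\begin{definition}
A solution of \eqref{eq-x} is an adapted process with paths in $\cE$ which satisfies \eqref{eq-x} as an It\^o equation in $H^{-2}$, or equivalently
\begin{equation}\label{mild}
X=S(\cdot)X_0+\cD(F(X)+b_uX)+\cM(\be X).
\end{equation}
\end{definition}

\begin{theorem}\label{Thm-X}
Assume {\rm(H1)} and {\rm(H2)}. For every basis and every control $u$, equation \eqref{eq-x} has a unique solution $X^u$. It satisfies $|X^u(t)|_{L^2}=|X_0|_{L^2}$, and
\begin{equation}\label{exp}
\E\exp\big(M\|X^u\|^q_{L^q(0,T;L^p)}\big)\le C_M<\infty\qquad\text{for every }M>0,
\end{equation}
with $C_M$ independent of the basis and of $u$.
\end{theorem}

\begin{remark}
In the critical case, \cite{Z20} obtains polynomial moments when the $e_j$ are constants, or when $d\le3$ and the $e_j$ are smooth, asymptotically flat and suitably integrable. The integrability expected in \cite[Remark 2.5]{Z20} for the norm in \eqref{exp} is a special case of Theorem \ref{Thm-X}.
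\end{remark}

Let $\gamma_1\ge0$ and $\gamma_2>0$. On the original basis, let the \emph{targets} be an $\cF_T$-measurable $\X_T\in L^2(\Omega;L^2)$ and a progressively measurable $\X\in L^2(\Omega;L^2(0,T;L^2))$. Put
\[
\Phi(u)=\E\Big(|X^u(T)-\X_T|_{L^2}^2+\gamma_1\int_0^T|X^u-\X|_{L^2}^2dt+\gamma_2\int_0^T|u|^2dt\Big).
\]
The problem of \cite{BRZ18,Z20}, in the case where $u'$ is not penalized, is
\begin{enumerate}
\item[(P)] {\it Minimize $\Phi(u)$ over $u\in\Uad$.}
\end{enumerate}
We denote the infimum by $\Phi_{\inf}$. The targets are Borel functions of $\beta$. Hence they, and $\Phi$, are defined on every basis.

\begin{definition}
An \emph{admissible system} is a basis together with a control $u$ on it. It is a \emph{relaxed solution} of (P) if $\Phi(u)\le\Phi_{\inf}$. A basis has the \emph{representation property} if every real $\cF_T$-measurable square integrable variable equals a constant plus $\sum_k\int_0^TH_kd\beta_k$, for some progressively measurable $H_k$ with $\E\sum_k\int_0^TH_k^2dt<\infty$.
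\end{definition}

The first two notions agree with \cite[Definition 2.7]{Z20}. The original basis has the representation property, but a general basis does not. The property is needed to solve the dual backward equation
\begin{equation}\label{back}
\begin{split}
dY={}&\Big(-i\Delta Y-i\lambda h_1Y+i\lambda h_2\overline Y+\mu Y-i(V_0+u\cdot V)Y\\
&\quad+\gamma_1(X^u-\X)-\sum_k\overline{\mu_k}e_kZ_k\Big)dt+\sum_kZ_kd\beta_k,\\
Y(T)={}&\X_T-X^u(T),
\end{split}
\end{equation}
where $h_1=\frac{\alpha+1}2|X^u|^{\alpha-1}$ and $h_2=\frac{\alpha-1}2|X^u|^{\alpha-3}(X^u)^2$. Solutions are progressively measurable, and the equation holds in $H^{-2}$.

\begin{theorem}\label{Thm-Y}
Assume {\rm(H1)} and {\rm(H2)}. Let $\X_T\in L^r(\Omega;L^2)$ and $\X\in L^r(\Omega;L^2(0,T;L^2))$ with $2\le r<\infty$. On a basis with the representation property, \eqref{back} has for every control $u$ a solution $(Y^u,Z^u)$ with
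\[
\E\|Y^u\|_{\cE}^\rho+\E\|Z^u\|^\rho_{L^2(0,T;\HH)}\le C_\rho\qquad\text{for all }1<\rho<r .
\]
It is the only solution for which the left side is finite for some $\rho>1$.
\end{theorem}

Our main existence result is the following.

\begin{theorem}\label{Thm-Main}
Assume {\rm(H1)} and {\rm(H2)}, and let the targets be square integrable.
\begin{enumerate}
\item[\rm(i)] Every admissible system satisfies $\Phi(u)\ge\Phi_{\inf}$.
\item[\rm(ii)] There is a relaxed solution whose basis has the representation property. By {\rm(i)} its cost equals $\Phi_{\inf}$.
\item[\rm(iii)] For every such relaxed solution, and in particular for every minimizer in $\Uad$, the control has a continuous version, and almost surely
\begin{equation}\label{PMP}
u(t)=P_K\Big(\frac1{\gamma_2}\,{\rm Im}\int_{\R^d}V(x)X^u(t,x)\overline{Y^u(t,x)}\,dx\Big),\qquad t\in[0,T].
\end{equation}
Here $P_K$ is the projection onto $K$.
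\end{enumerate}
\end{theorem}

\begin{remark}
The main result \cite[Theorem 2.11]{Z20} gives a relaxed solution of cost $\Phi_{\inf}$ satisfying \eqref{PMP}. It assumes that the $e_j$ are constants, that $V_1,\dots,V_m$ are smooth with derivatives vanishing at infinity, that the targets have moments of order greater than $2$, and that (a) or (b) holds. Theorem \ref{Thm-Main} removes the first three assumptions and adds case (c). The proof uses neither Ekeland's principle nor $U^2$--$V^2$ spaces, and it does not reprove the $U^2$--$V^2$ estimates of \cite{Z20}.
\end{remark}

The next theorem shows that the basis in (ii) cannot in general be taken to be the original one, even for smooth data and noise that is constant in space.

\begin{theorem}\label{Thm-No}
Let $(d,\alpha)\in\{(1,3),(1,5),(2,3)\}$, $\lambda=\pm1$ and $\gamma_1\ge0$. Take
\[
T=\gamma_2=N=1,\quad \mu_1=i,\quad e_1=1,\quad V_0=0,\quad \X=0,\quad m=2,\quad K=\{|y|\le2\}.
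\]
There exist $X_0,V_1,V_2\in C_c^\infty(\R^d)$ and an $\cF_1$-measurable random variable $\xi$ with finitely many values in $C_c^\infty(\R^d)$ such that Problem {\rm(P)} with $\X_T=e^{i\beta(1)}\xi$ has no minimizer in $\Uad$. The norm $|X_0|_{L^2}$ can be any positive number allowed by {\rm(H2)}.
\end{theorem}

When $\gamma_1>0$, such targets are exceptional.

\begin{theorem}\label{Thm-Gen}
Assume {\rm(H1)}, {\rm(H2)} and $\gamma_1>0$. For $(\X_T,\X)$ in a dense $G_\delta$ subset of the Hilbert space of targets, Problem {\rm(P)} has a unique minimizer in $\Uad$, and every minimizing sequence converges to it in $L^2(\Omega\times(0,T))$.
\end{theorem}

\begin{remark}
Generic existence without control cost ($\gamma_2=0$) is in \cite[Proposition 2.3]{BRZ18}. Results of this type for nonconvex problems are classical, see \cite{B73}. We do not decide whether a minimizer in $\Uad$ always exists when the targets are deterministic or when $m=1$, nor whether Theorem \ref{Thm-Gen} holds for $\gamma_1=0$.
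\end{remark}

Section 3 contains the linear estimates and a deterministic stability result. Theorems \ref{Thm-X} and \ref{Thm-Y} are proved in Sections 4 and 5, Theorems \ref{Thm-Main} and \ref{Thm-Gen} in Section 6, and Theorem \ref{Thm-No} in Section 7. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}

\subsection{Strichartz estimates and It\^o's formula}

We have $\frac2q=d(\frac12-\frac1p)$ and $q>2$. The Strichartz estimates \cite[Theorem 2.3.3]{C03} give
\begin{equation}\label{Str}
\|S(\cdot)y\|_{\cE}+\|\cD g\|_{\cE}\le C(|y|_{L^2}+\|g\|_{\cN}).
\end{equation}
Their stochastic counterpart (\cite{BM14}, in the form given in \cite[Section 2]{H18}) states that, for progressively measurable $\Theta$ and $1<r<\infty$,
\begin{equation}\label{SStr}
\|\cM\Theta\|_{L^r(\Omega;\cE)}\le C_r\|\Theta\|_{L^r(\Omega;L^2(0,T;\HH))}.
\end{equation}
H\"older's inequality gives, with a nonnegative power of $|J|$,
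\begin{equation}\label{Hol}
\||f|^{\alpha-1}g\|_{L^{q'}(J;L^{p'})}\le|J|^{1-\frac{d(\alpha-1)}4}\|f\|^{\alpha-1}_{L^q(J;L^p)}\|g\|_{L^q(J;L^p)}.
\end{equation}

\begin{lemma}\label{Lem-Ito}
For $i=1,2$ let $y_i=S(\cdot)y_i(0)+\cD g_i+\cM\Theta_i$, where $g_i$ and $\Theta_i$ are progressively measurable with paths in $\cN$ and $L^2(0,T;\HH)$. Then
\begin{align*}
d(y_1,y_2)={}&\big[(g_1,y_2)+(y_1,g_2)+(\Theta_1,\Theta_2)_{\HH}\big]dt\\
&+\sum_k\big[(\Theta_{1,k},y_2)+(y_1,\Theta_{2,k})\big]d\beta_k .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{Str}, \eqref{SStr} and localization, $y_i$ has paths in $\cE$. The processes $e^{\ve\Delta}y_i$ are $L^2$-valued semimartingales. Apply the product rule to them; the terms containing $-i\Delta$ cancel. The operators $e^{\ve\Delta}$ are contractions which tend strongly to the identity in $L^2$, $L^p$ and $L^{p'}$. So we may let $\ve\to0$ by dominated convergence.
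\end{proof}

\subsection{The linearized equations}

Let $u$ be a control. Let $A(t,x)$ be a progressively measurable field of real-linear maps of $\mathbb C$ with $|A|\le\kappa^{\alpha-1}$, where $\kappa\ge0$ is progressively measurable with paths in $L^q(0,T;L^p)$. Put
\[
\cK\psi=\cD\big((A+b_u)\psi\big)+\cM(\be\psi).
\]

\begin{proposition}\label{Prop-Lin}
{\rm(i)} Let $\psi$ be adapted with paths in $\cE$. If $\psi=\cK\psi$ up to a stopping time $\sigma$, then $\psi=0$ up to $\sigma$.

{\rm(ii)} Suppose that $\E\exp(M\|\kappa\|^q_{L^q(0,T;L^p)})\le C_M$ for all $M$, and let $1\le\rho<r<\infty$. For every adapted $R\in L^r(\Omega;\cE)$, the equation $\psi=R+\cK\psi$ has a unique adapted solution with paths in $\cE$, and
\[
\|\psi\|_{L^\rho(\Omega;\cE)}\le C\|R\|_{L^r(\Omega;\cE)}.
\]
The constant depends on $A$ only through the numbers $C_M$.
\end{proposition}

\begin{proof}
Fix $r>1$ and $0<\delta\le1$. Define
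\[
c(t)=t+\int_0^t|\kappa|^q_{L^p}ds,\qquad \tau_j=\inf\{t:c(t)\ge j\delta\}\wedge T,\qquad J_j=(\tau_{j-1},\tau_j].
\]
Almost surely only finitely many $J_j$ are nonempty. Let $n_j(\psi)$ be the $L^r(\Omega)$ norm of $\|\psi\|_{\cE(J_j)}$, the latter being zero if $J_j=\emptyset$. The adapted processes with paths in $\cE$ for which
\[
\|\psi\|_*=\sum_{j\ge1}2^{-j}n_j(\psi)
\]
is finite form a Banach space.

We have $|J_i|\le\delta$ and $\|\kappa\|^q_{L^q(J_i;L^p)}\le\delta$. By \eqref{Str}--\eqref{Hol},
\[
\|\cK(1_{J_i}\psi)\|_{L^r(\Omega;\cE)}\le C_r\big(\delta^{(\alpha-1)/q}+\delta^{1/2}\big)n_i(\psi)\le\tfrac14n_i(\psi)
\]
once $\delta$ is small. Since $\cK(1_{J_i}\psi)$ vanishes on $[0,\tau_{i-1}]$, it follows that
\begin{equation}\label{contr}
n_j(\cK\psi)\le\tfrac14\sum_{i\le j}n_i(\psi),\qquad\text{hence}\qquad\|\cK\psi\|_*\le\tfrac12\|\psi\|_* .
\end{equation}

For (i), let $\sigma'$ be the first time at which $\|\psi\|_{\cE([0,t])}$ reaches a given level. The same argument with $J_j\cap[0,\sigma\wedge\sigma']$ in place of $J_j$ gives $\|\psi\|_*\le\frac12\|\psi\|_*<\infty$. Now let the level tend to infinity.

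For (ii), uniqueness follows from (i). The Neumann series gives a solution with $\|\psi\|_*\le2\|R\|_*\le2\|R\|_{L^r(\Omega;\cE)}$. By H\"older's inequality,
\begin{align*}
\|\psi\|_{L^\rho(\Omega;\cE)}&\le\sum_j\PP(\tau_{j-1}<T)^{\frac1\rho-\frac1r}n_j(\psi)\\
&\le\|R\|_{L^r(\Omega;\cE)}\sum_j2^{j+1}\big(e^{MT}C_Me^{-M(j-1)\delta}\big)^{\frac1\rho-\frac1r}.
\end{align*}
The last series converges if $M$ is large.
\end{proof}

\subsection{Deterministic stability}

\begin{theorem}\label{Thm-Det}
Under {\rm(H2)} there is $L_0<\infty$ such that, whenever $|v_0|_{L^2}\le|X_0|_{L^2}$, the equation $v=S(\cdot)v_0+\cD F(v)$ has a solution with $\|v\|_{\cE([0,1])}\le L_0$.
\end{theorem}

Case (a) is classical \cite[Section 4.6]{C03}. Case (b) is due to Dodson \cite{D12,D16a,D16b}, and so is case (c) \cite{D15}. The uniformity in $v_0$ is part of the minimal mass reduction \cite{TVZ08} on which those proofs rest.

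\begin{lemma}\label{Lem-Stab}
There are $\ve_0,L>0$ with the following property. If $0<h\le1$, $|v_0|_{L^2}\le|X_0|_{L^2}$ and $\|R\|_{\cE([0,h])}\le\ve_0$, then
\[
v=S(\cdot)v_0+\cD F(v)+R
\]
has a unique solution $v=\mathsf v(v_0,R)$ in $\cE([0,h])$. Its norm is at most $L$. The map $\mathsf v$ is continuous, and it is $L$-Lipschitz in $R$. The restriction of $v$ to $[0,t]$ depends on $R$ only through its restriction to $[0,t]$.
\end{lemma}

\begin{proof}
Let $v^0$ be the solution for $R=0$. Split $[0,h]$ into $n=n(L_0,\delta)$ consecutive intervals $J_j$ with $\|v^0\|_{L^q(J_j;L^p)}\le\delta$. Put $\|z\|_*=\sum_{j\le n}2^{-j}\|z\|_{\cE(J_j)}$, so that $\|z\|_*\le\|z\|_{\cE([0,h])}\le2^n\|z\|_*$.

On the ball $\|z\|_*\le2^{-n}\delta$ we have $\|z\|_{\cE(J_j)}\le\delta$ for all $j$. For small $\delta$, the computation leading to \eqref{contr} shows that
\[
z\mapsto R+\cD\big(F(v^0+z)-F(v^0)\big)
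\]
is $\frac12$-Lipschitz on this ball. It preserves the ball if $\|R\|_{\cE([0,h])}\le2\ve_0:=2^{-n-1}\delta$. This gives existence, the bound and the Lipschitz estimate. A small change of $v_0$ can be absorbed into $R$, which gives continuity. Uniqueness on each interval $[0,t]$ is the deterministic case of Proposition \ref{Prop-Lin}(i), and it implies the last assertion.
\end{proof}

\section{The controlled equations}

\subsection{Global well-posedness and exponential integrability}

\begin{proof}[Proof of Theorem \ref{Thm-X}]
Extend $u$ beyond $T$ by a fixed element of $K$.

{\it Step 1: one interval.} Let $\sigma$ be a bounded stopping time, and let $v_0$ be $\cF_\sigma$-measurable with $|v_0|_{L^2}=|X_0|_{L^2}$. In this step time is counted from $\sigma$. We use a truncation of the type introduced in \cite{BD99}. Let $\chi$ equal $1$ on $[0,\ve_0/2]$, vanish on $[\ve_0,\infty)$, and be affine in between. Put
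\[
\chi_R(t)=\chi(\|R\|_{\cE([0,t])}),\qquad \mathcal TR=\chi_RR .
\]
Then $\|\mathcal TR\|_{\cE([0,h])}\le\ve_0$. Moreover $\mathcal T$ is $3$-Lipschitz. Indeed, by symmetry we may assume that $\chi_{R'}$ vanishes no later than $\chi_R$. In the identity
\[
\mathcal TR-\mathcal TR'=\chi_{R'}(R-R')+(\chi_R-\chi_{R'})R,
\]
the last term is then supported in an interval on which $R$ has norm at most $\ve_0$.

On the adapted elements of $L^2(\Omega;\cE([0,h]))$, consider the map
\[
R\mapsto\cD(b_uy)+\cM(\be y),\qquad y=\mathsf v(v_0,\mathcal TR).
\]
By \eqref{Str}, \eqref{SStr} and Lemma \ref{Lem-Stab}, its Lipschitz constant is at most $C\sqrt h$. So it has a fixed point $R$ for a deterministic $h=h_0\le1$. Define
\[
\tau=h_0\wedge\inf\{t:\|R\|_{\cE([0,t])}\ge\ve_0/2\}.
\]
On $[0,\tau]$ the process $y$ solves \eqref{mild} with initial value $v_0$, and $\|y\|_{\cE([0,\tau])}\le L$. Lemma \ref{Lem-Ito} shows that $|y|_{L^2}$ is constant there, because
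\[
(F(y),y)=(\mu_ke_ky,y)=0,\qquad 2(b_uy,y)+|\be y|_\HH^2=0 .
\]

Apply \eqref{Str} and \eqref{SStr} to $y$ multiplied by the indicator of an event in $\cF_\sigma$. This gives $\E[\|R\|^2_{\cE([0,h])}\mid\cF_\sigma]\le Ch$ for $h\le h_0$. Hence $\PP(\tau<h\mid\cF_\sigma)\le C_0h$, and this holds for all $h>0$ if we take $C_0\ge1/h_0$. Therefore
\begin{equation}\label{Lap}
\E[e^{-M\tau}\mid\cF_\sigma]=\int_0^\infty Me^{-Mh}\,\PP(\tau<h\mid\cF_\sigma)\,dh\le C_0/M .
\end{equation}

{\it Step 2: iteration.} Since the mass is conserved, Step 1 can be repeated with the same constants. We obtain stopping times $0=\sigma_0<\sigma_1<\cdots$ and a solution $X$ with $\|X\|_{\cE([\sigma_j,\sigma_{j+1}])}\le L$. By \eqref{Lap}, $\E e^{-M\sigma_n}\le(C_0/M)^n$. Taking $M=n/T$ gives
\[
\PP(\sigma_n<T)\le(eC_0T/n)^n .
\]
Thus $n_T=\min\{n:\sigma_n\ge T\}$ is finite and has exponential moments of all orders. The solution is global, and \eqref{exp} follows from $\|X\|^q_{L^q(0,T;L^p)}\le L^qn_T$.

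{\it Step 3: uniqueness.} Let $X$ and $X'$ be solutions with controls $u$ and $u'$, and define
\[
\cI(a,y)=-i\cD(a\cdot Vy),\qquad A=\int_0^1F'\big(X'+s(X-X')\big)ds .
\]
We may take $\kappa=C(|X|+|X'|)$, and
\begin{equation}\label{diff}
X-X'=\cI(u-u',X')+\cK(X-X').
\end{equation}
Proposition \ref{Prop-Lin}(i) gives uniqueness.
\end{proof}

\subsection{Stability with respect to controls}

\begin{proposition}\label{Prop-Lip}
Let $u$ and $u'$ be controls on the same basis. If $u=u'$ up to a stopping time, then $X^u=X^{u'}$ up to that time. Moreover, for $1\le\rho<\infty$,
\[
\|X^u-X^{u'}\|_{L^\rho(\Omega;\cE)}\le C\|\cI(u-u',X^{u'})\|_{L^{2\rho}(\Omega;\cE)}\le C\|u-u'\|_{L^{2\rho}(\Omega;L^1(0,T))}.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{Prop-Lin} to \eqref{diff}, using \eqref{exp}. The second inequality follows from \eqref{Str} and the conservation of mass.
\end{proof}

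Let $\U$ be the set of $K$-valued functions in $L^2(0,T;\R^m)$, with the weak topology. It is compact and metrizable. The following is the familiar weak continuity of bilinear control, cf.\ \cite{BMS82}.

\begin{lemma}\label{Lem-Weak}
The map $\cI:\U\times C([0,T];L^2)\to\cE$ is continuous.
\end{lemma}

\begin{proof}
By \eqref{Str}, $\cI$ is Lipschitz in $y$, uniformly in $a$. So fix $y$ and let $a_n\to a$ in $\U$. The function $s\mapsto S(-s)Vy(s)$ is continuous. By \eqref{Str}, we may replace it by a step function $\sum_i1_{J_i}g_i$ at the price of an arbitrarily small error in $\cE$, uniformly in $n$. Then $\cI(a_n-a,y)(t)$ becomes
\[
-i\sum_i\Big(\int_{J_i\cap[0,t]}(a_n-a)ds\Big)\cdot S(t)g_i .
\]
The integrals tend to zero uniformly in $t$, and $S(\cdot)g_i\in\cE$.
\end{proof}

\section{The dual backward stochastic equations}

We construct the backward solution by transposition, following the duality idea of \cite{BRZ18,LZ14}. Let $\cA^{\rho}(s,B)$ be the space of progressively measurable elements of $L^\rho(\Omega;L^s(0,T;B))$. The next lemma is standard; a proof is in the Appendix.

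\begin{lemma}\label{Lem-Dual}
Let $1<\rho,s<\infty$, and let $B$ be $L^p$ or a separable Hilbert space. Under the pairing $\E\int_0^T(\cdot,\cdot)dt$, the dual of $\cA^{\rho'}(s',B^*)$ is $\cA^\rho(s,B)$. The norms are equivalent, with constants depending only on $\rho$ and $s$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm-Y}]
Write $X=X^u$, $Y_T=\X_T-X(T)$ and $A=F'(X)$. Then $A^*y=i\lambda h_1y-i\lambda h_2\bar y$, and \eqref{back} reads
\[
dY=(-i\Delta Y+g)dt+\sum_kZ_kd\beta_k,\qquad g=-(A+b_u)^*Y-\be^*Z+\gamma_1(X-\X).
\]

Fix $1<\rho<r$. For
\[
\Psi\in\cA^{\rho'}(2,L^2)+\cA^{\rho'}(q',L^{p'}),\qquad\Theta\in\cA^{\rho'}(2,\HH),
\]
let $\psi$ solve $\psi=\cD\Psi+\cM\Theta+\cK\psi$. Since $r'<\rho'$, Proposition \ref{Prop-Lin}(ii) bounds $\psi$ in $L^{r'}(\Omega;\cE)$ by the norms of $\Psi$ and $\Theta$. Therefore
\[
\Lambda(\psi)=\E(\psi(T),Y_T)-\gamma_1\E\int_0^T(\psi,X-\X)dt
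\]
is a bounded linear functional of $(\Psi,\Theta)$. Lemma \ref{Lem-Dual} yields $Y\in\cA^\rho(2,L^2)\cap\cA^\rho(q,L^p)$ and $Z\in\cA^\rho(2,\HH)$, bounded uniformly in $u$, such that
\begin{equation}\label{dual}
\Lambda(\psi)=\E\int_0^T\big[(\Psi,Y)+(\Theta,Z)_\HH\big]dt .
\end{equation}
Bounded test processes $\Psi$ with values in $L^2\cap L^{p'}$ determine $Y$, and bounded $\Theta$ determine $Z$. So the two representatives of $Y$ agree, and $(Y,Z)$ does not depend on $\rho$.

Define $g$ from this pair. By \eqref{Hol} and \eqref{exp}, $g$ is bounded in $L^\rho(\Omega;\cN)$ for all $\rho<r$. The representation property extends to $L^\rho(\Omega;L^2)$ by density and the Burkholder--Davis--Gundy inequality. Hence there are $y_0\in L^2$ and $\widetilde Z\in\cA^\rho(2,\HH)$ with
\[
S(-T)Y_T-\int_0^TS(-s)g\,ds=y_0+\sum_k\int_0^TS(-s)\widetilde Z_kd\beta_k .
\]
The process $\widetilde Y=S(\cdot)y_0+\cD g+\cM\widetilde Z$ satisfies $\widetilde Y(T)=Y_T$. It is bounded in $L^\rho(\Omega;\cE)$ by \eqref{Str} and \eqref{SStr}.

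It remains to identify $(\widetilde Y,\widetilde Z)$ with $(Y,Z)$. Let $\Psi_0$ and $\Theta_0$ be bounded progressively measurable processes in $L^2$ and $\HH$, and put $\psi=\cD\Psi_0+\cM\Theta_0$. Lemma \ref{Lem-Ito} gives
\[
\E(\psi(T),Y_T)=\E\int_0^T\big[(\Psi_0,\widetilde Y)+(\psi,g)+(\Theta_0,\widetilde Z)_\HH\big]dt .
\]
Formula \eqref{dual} with $\Psi=\Psi_0-(A+b_u)\psi$ and $\Theta=\Theta_0-\be\psi$ is the same identity without tildes. So $(\widetilde Y,\widetilde Z)=(Y,Z)$ almost everywhere, and this pair solves \eqref{back}.

Finally, by Lemma \ref{Lem-Ito}, any solution with a finite moment of order $\rho>1$ satisfies \eqref{dual} for bounded $\Psi$ and $\Theta$. This proves uniqueness.
\end{proof}

\begin{proposition}\label{Prop-Der}
Let $u$ and $v$ be controls on a basis with the representation property. Put $G^u={\rm Im}\int VX^u\overline{Y^u}dx$. Then
\[
\lim_{\ve\downarrow0}\frac{\Phi(u+\ve(v-u))-\Phi(u)}\ve=2\,\E\int_0^T(\gamma_2u-G^u)\cdot(v-u)\,dt .
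\]
\end{proposition}

\begin{proof}
Let $X=X^u$ and $\psi=X^{u+\ve(v-u)}-X$. By Proposition \ref{Prop-Lip}, $\psi=O(\ve)$ in every $L^\rho(\Omega;\cE)$. Expanding the squares gives
\[
\Phi(u+\ve(v-u))-\Phi(u)=-2\Lambda(\psi)+2\ve\gamma_2\E\int_0^Tu\cdot(v-u)dt+O(\ve^2).
\]
We have $\psi=\cD\Psi+\cK\psi$, with $A=F'(X)$ and
\[
\Psi=-i\ve(v-u)\cdot V(X+\psi)+\big[F(X+\psi)-F(X)-F'(X)\psi\big].
\]
Let $\nu=\min(\alpha-1,1)$. The bracket is bounded pointwise by $C(|X|+|\psi|)^{\alpha-1-\nu}|\psi|^{1+\nu}$. So it is $O(\ve^{1+\nu})$ in every $\cA^\rho(q',L^{p'})$. Now \eqref{dual} gives
\[
\Lambda(\psi)=\ve\,\E\int_0^TG^u\cdot(v-u)dt+O(\ve^{1+\nu}).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{Thm-Main} and \ref{Thm-Gen}}

\begin{proof}[Proof of Theorem \ref{Thm-Main}]
We work with the joint law of noise and control, as in the compactification method of \cite{ENJ87}. Let $\mathbb W$ be the Polish space of paths of $\beta$. For $\omega\in\mathbb W$ and $y\in C([0,T];L^2)$ put
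\[
\ell(\omega,y)=|y(T)-\X_T(\omega)|^2_{L^2}+\gamma_1\int_0^T|y-\X(\omega)|_{L^2}^2dt,\qquad\Phi_0(u)=\E\,\ell(\beta,X^u).
\]

{\it Step 1: step controls.} Let $h=T/n$. Choose a grid of cubes in $\R^m$ of diameter at most $1/n$, and a point of $K$ in each cube that meets $K$. For $a\in\U$, define $\pi_na$ as follows. On $[0,h)$ it is a fixed point of $K$. On $[ih,(i+1)h)$ it is the chosen point of the cube that contains $h^{-1}\int_{(i-1)h}^{ih}a\,ds$. The map $\pi=\pi_n$ has finite range and sends controls to controls. For any choice of grids, $\pi_na\to a$ strongly in $L^2(0,T)$. By Proposition \ref{Prop-Lip},
\begin{equation}\label{step}
|\Phi_0(u)-\Phi_0(\pi u)|\le C\|\cI(u-\pi u,X^{\pi u})\|_{L^4(\Omega;\cE)}\le C\|u-\pi u\|_{L^4(\Omega;L^1(0,T))}.
\end{equation}

For deterministic $b\in\U$, solve \eqref{eq-x} on Wiener space. This gives a Borel map $\mathcal X_b:\mathbb W\to C([0,T];L^2)$, and by uniqueness $X^b=\mathcal X_b(\beta)$ on every basis. If a control $v$ has finitely many possible paths, then $X^v=\mathcal X_v(\beta)$. To see this, apply the first assertion of Proposition \ref{Prop-Lip}, for each path $b$, at the stopping time $\inf\{t:\int_0^t|v-b|ds>0\}\wedge T$. Consequently
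\begin{equation}\label{law}
\Phi_0(u)=\lim_{n\to\infty}\E\,\ell(\beta,\mathcal X_{\pi_nu}(\beta)).
\end{equation}
So $\Phi_0(u)$ and $\Phi(u)$ depend only on the law of $(\beta,u)$, and they depend affinely on it.

{\it Step 2: proof of {\rm(i)}.} Since $\Phi(\pi_nu)\to\Phi(u)$, it suffices to treat a control which equals $b_i$ on $[ih,(i+1)h)$, where $b_i$ is $\cF_{ih}$-measurable with values in a finite set $K_0\subset K$. Its cost is $\E J_n(\beta,b_0,\dots,b_{n-1})$ for a Borel function $J_n$ which does not depend on the basis.

Define $J_i$ by backward induction. Integrate $J_{i+1}(\omega,b_0,\dots,b_i)$ over the Brownian increments after time $ih$, and then minimize over $b_i\in K_0$. These increments are independent of $\cF_{ih}$, so
\[
\E J_{i+1}(\beta,b_0,\dots,b_i)\ge\E J_i(\beta,b_0,\dots,b_{i-1}).
\]
Hence the cost is at least the number $J_0$. Choosing each $b_i$ to be the first minimizer, in a fixed order on $K_0$, gives equality at every stage and defines an element of $\Uad$. Thus $J_0\ge\Phi_{\inf}$.

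{\it Step 3: compactness.} On $\mathbb W\times\U$, with coordinates $(\omega,a)$, let $\mathcal B_t$ be generated by $\omega(s)$ and $\int_0^{s\wedge T}a$ for $s\le t$. Let $\cR$ be the set of laws under which $\omega$ is a $(\mathcal B_t)$-Brownian motion. The law of every admissible system is in $\cR$. Conversely, each $\QQ\in\cR$ defines an admissible system after the usual augmentation.

The set $\cR$ is tight, because its first marginal is fixed and $\U$ is compact. Membership in $\cR$ is expressed by the identities
\[
\int f(\omega(s+\cdot)-\omega(s))\,g\,d\QQ=\E f(\beta)\int g\,d\QQ,
\]
where $f,g$ are bounded and continuous and $g$ is $\mathcal B_s$-measurable. So $\cR$ is convex and compact.

We claim that $\Phi_0$ is continuous on $\cR$. Let $\QQ_i\to\QQ$. The averages used in Step 1 are continuous on $\U$. Translate the grid so that its faces are null sets for their laws under $\QQ$. Then $\pi=\pi_n$ is locally constant at $\QQ$-almost every $a$. Since the first marginal is fixed, Lusin's theorem shows that the laws of $(\Gamma(\omega),a)$ converge for every Borel map $\Gamma$ into a Polish space. It follows that the law of
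\[
\big(a,\ \pi a,\ \mathcal X_{\pi a}(\omega),\ \X_T(\omega),\ \X(\omega)\big)
\]
under $\QQ_i$ converges to its law under $\QQ$.

The variable $\ell(\omega,\mathcal X_{\pi a}(\omega))$ is dominated by a fixed integrable function of $\omega$, so its expectations converge. The middle term of \eqref{step} also converges, by Lemma \ref{Lem-Weak} and the conservation of mass. Applying \eqref{step} to $\QQ_i$ and to $\QQ$, we get
\[
\limsup_i|\Phi_0(\QQ_i)-\Phi_0(\QQ)|\le C\Big(\int\|a-\pi_na\|^4_{L^1}d\QQ\Big)^{1/4}.
\]
The right side tends to zero as $n\to\infty$, which proves the claim.

{\it Step 4: proof of {\rm(ii)}.} The function $a\mapsto\|a\|^2_{L^2}$ is bounded and lower semicontinuous on $\U$. So $\Phi$ is lower semicontinuous and affine on $\cR$. By Bauer's principle it attains its minimum at an extreme point $\QQ$, and $\Phi(\QQ)\le\Phi_{\inf}$.

By L\'evy's theorem, $\cR$ is the set of laws under which all $\omega_j$ and all $\omega_j\omega_k-\delta_{jk}t$ are local martingales. The Jacod--Yor theorem \cite{JY77} states that, under an extreme point of such a set, the initial $\sigma$-field is trivial and the given local martingales generate, together with the constants, all square integrable martingales as a stable subspace. Here $\omega_j\omega_k-\delta_{jk}t$ is itself a stochastic integral with respect to $\omega$. So $\QQ$ has the representation property.

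{\it Step 5: proof of {\rm(iii)}.} By (i), $u$ is optimal among all controls on its own basis. Use Proposition \ref{Prop-Der} with $v=P_K(G^u/\gamma_2)$. The projection satisfies
\[
(u-G^u/\gamma_2)\cdot(v-u)\le-|v-u|^2,
\]
so $u=v$ almost everywhere. The process $v$ is continuous, because $X^u$ and $Y^u$ are continuous in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Gen}]
Give the space of targets $\Xi=(\X_T,\X)$ the real inner product $\langle\cdot,\cdot\rangle$ associated with
\[
\|\Xi\|^2=\E|\X_T|_{L^2}^2+\gamma_1\E\int_0^T|\X|_{L^2}^2dt .
\]
The element $\Gamma(u)=(X^u(T),X^u)$ has a norm independent of $u$. So (P) amounts to attaining the supremum
\[
\mathcal V(\Xi)=\sup_{u\in\Uad}\Big(2\langle\Gamma(u),\Xi\rangle-\gamma_2\E\int_0^T|u|^2dt\Big).
\]
The function $\mathcal V$ is convex and Lipschitz. By Asplund's theorem \cite{A68}, it is Fr\'echet differentiable on a dense $G_\delta$ set. Fix $\Xi$ in this set, and let $u_n$ be a minimizing sequence with errors $\ve_n\to0$. For every $\Xi'$,
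\[
\langle2\Gamma(u_n)-\mathcal V'(\Xi),\Xi'\rangle\le\ve_n+\mathcal V(\Xi+\Xi')-\mathcal V(\Xi)-\langle\mathcal V'(\Xi),\Xi'\rangle=\ve_n+o(\|\Xi'\|).
\]
Hence $2\Gamma(u_n)\to\mathcal V'(\Xi)$ in norm.

Pass to a subsequence along which $u_n$ converges weakly to some $u\in\Uad$, and $X^{u_n}\to\overline X$ in $L^2(\Omega\times(0,T)\times\R^d)$ and almost everywhere. Then $b_{u_n}X^{u_n}\to b_u\overline X$ weakly in this space. By \eqref{Hol} and \eqref{exp}, the sequence $F(X^{u_n})$ is bounded in $\cA^2(q',L^{p'})$, so it converges weakly there to $F(\overline X)$. Bounded linear operators are weakly continuous. Therefore the right sides of \eqref{mild} converge weakly in $L^2(\Omega;\cE)$, and their limit is a version of $\overline X$ which solves \eqref{mild} with control $u$.

Thus $\Gamma(u_n)\to\Gamma(u)$, and $u$ is optimal by the weak lower semicontinuity of the norm. Since the costs converge, so do the norms of the $u_n$. Hence $u_n\to u$ strongly.

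If $u'$ is another minimizer, then $\Gamma(u')=\frac12\mathcal V'(\Xi)=\Gamma(u)$. So $X^{u'}=X^u$. Since \eqref{mild} is affine in the control, $\frac12(u+u')$ has the same state. Strict convexity of the control cost forces $u'=u$. The convergence of the whole sequence follows.
\end{proof}

\section{Proof of Theorem \ref{Thm-No}}

We construct a basis carrying a random unit vector $\zeta$ of which the Brownian motion sees only $\zeta^2$. We then choose data for which the optimal controls are $\pm\hu$, where $\hu$ is close to the martingale closed by $\zeta$. We identify $\R^2$ with $\mathbb C$, keep the dot for the Euclidean product, and write times as subscripts. Put
\[
n=8000,\qquad\vf=\frac{2\pi}n<10^{-3},\qquad\theta=\cos\vf,\qquad t_k=2^{-k},\qquad I_k=(t_{k+1},t_k].
\]

\subsection{The basis}

On the canonical product space, let $B$ be a real Brownian motion and let $x_0$ be independent of $B$ and uniform on the even residues modulo $n$. Define
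\[
s_k={\rm sgn}(B_{t_k}-B_{t_{k+1}}),\qquad x_{k+1}=x_k-s_k,\qquad\zeta=e^{i\vf x_0}.
\]
Each $x_k$ is uniform on the residues with the parity of $k$, and it is independent of $B$.

For $t>0$, let $\cG_t$ be the augmented $\sigma$-field generated by $B|_{[0,t]}$ and $x_k$, for any $k$ with $t_k\le t$. It does not depend on the choice of $k$. Put $\cG_0=\bigcap_{t>0}\cG_t$ and $\E_t=\E[\,\cdot\mid\cG_t]$. Then $B$ is a $(\cG_t)$-Brownian motion.

Let $\cH_k$ be generated by $x_k$ and the increments of $B$ after $t_k$. These $\sigma$-fields increase with $k$ and together generate the whole $\sigma$-field. If $t\ge t_k$, then $\E_t$ preserves $\cH_k$-measurability.

The involution $x_0\mapsto x_0+n/2$ preserves $\PP$, each $\cG_t$ and each $\cH_k$. We call a random variable \emph{even} or \emph{odd} according to its behavior under this involution. Thus $\zeta$ is odd.

\begin{lemma}\label{Lem-beta}
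There is an even $(\cG_t)$-Brownian motion $\beta$ such that $\zeta^2$ is a Borel function of $\beta|_{[0,1]}$.
\end{lemma}

\begin{proof}
We use a coupling from the past, in the spirit of \cite{ES99}. Let $x_k'\in\{1,\dots,n/2\}$ represent $x_k$ modulo $n/2$. Put $c(x)=-1$ for $x\le n/4$ and $c(x)=1$ otherwise. Define $d\beta=c(x'_{k+1})dB$ on $I_k$, and $d\beta=dB$ after time $1$. This is an even $(\cG_t)$-Brownian motion.

The signs $r_k={\rm sgn}(\beta_{t_k}-\beta_{t_{k+1}})$ are independent and symmetric, and
\[
x_k'\equiv x'_{k+1}+r_kc(x'_{k+1})\pmod{n/2}.
\]
The map $x\mapsto x+c(x)$ exchanges $1$ and $n/2$, and moves every other point one step towards this pair. So if $r_k=\dots=r_{k+n/4}=1$, then $x_k'\in\{1,n/2\}$. In that case $x'_k$ is determined by its parity, which is that of $k$. Such a $k$ exists almost surely, and then $r_{k-1},\dots,r_0$ determine $x'_0$. Finally, $\zeta^2=e^{2i\vf x_0'}$.
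\end{proof}

\begin{lemma}\label{Lem-decay}
If $f$ is bounded, odd and $\cH_l$-measurable, then $|\E_tf|\le\sqrt n\,\theta^{k-l}\|f\|_\infty$ for $t\le t_k$.
\end{lemma}

\begin{proof}
We may assume $k\ge l$ and $t=t_k$. We have $\E_{t_l}f=g(x_l)$, where $|g|\le\|f\|_\infty$ and $g(x+n/2)=-g(x)$; we set $g=0$ on the residues of the other parity. Then $\E_{t_k}f=(P^{k-l}g)(x_k)$, where $Pg(x)=\frac12(g(x+1)+g(x-1))$.

The function $g$ is a combination of the characters $e^{ij\vf x}$ with $j$ odd. Since $n/2$ is even, their eigenvalues satisfy $|\cos j\vf|\le\theta$. Hence
\[
\|P^{k-l}g\|_\infty\le\|P^{k-l}g\|_{\ell^2}\le\theta^{k-l}\sqrt n\,\|f\|_\infty.\qedhere
\]
\end{proof}

Let $M_t=\E_t\zeta$. For $t\in[t_{k+1},t_k]$ we have $M_t=\theta^ke^{i\vf x_{k+1}}(\theta+i\sin\vf\;\E_ts_k)$. Therefore
\begin{equation}\label{M}
\theta^{k+1}\le|M_t|\le\theta^k,\qquad|M_{t_k}-M_t|\le2\vf\theta^k .
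\end{equation}
Thus on each dyadic interval the martingale moves little compared with its distance from the origin.

\subsection{The data and the candidate control}

Fix an even $\phi\in C^\infty(\R)$ with $\phi(s)\le2|s|$ for all $s$, and with equality for $|s|\ge\frac12$. For $a\in\U$ write $[a]=\int_0^1a\,dt$, and let $v^a$ be the solution of
\[
i\partial_tv=\Delta v+\lambda|v|^{\alpha-1}v+a\cdot Vv,\qquad v(0)=X_0 .
\]
In the next lemma, $z$ ranges over the finitely many values of $\zeta$. The proof is in the Appendix.

\begin{lemma}\label{Lem-data}
Let $\delta>0$. There are $X_0\in C_c^\infty$ of any prescribed positive norm allowed by {\rm(H2)}, $V\in C_c^\infty(\R^d;\R^2)$, and $\xi_z=\xi_{-z}\in C_c^\infty$, such that
\[
-2(v^a(1),\xi_z)=-\phi(z\cdot[a])+H(z,a),\qquad a\in\U,
\]
where $H$ has the following properties. It is even in $z$ and even in $a$. It is differentiable with respect to $a\in L^1$, and
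\[
D_aH(z,a)\tilde a=-2\int_0^1\rho_t(z,a)\cdot\tilde a_t\,dt .
\]
The kernel $\rho_t$ is continuous in $t$ and satisfies
\[
|\rho_t(z,a)|\le\delta,\qquad|\rho_t(z,a)-\rho_t(z,a')|\le\delta\|a-a'\|_{L^1}.
\]
\end{lemma}

We take $\delta=\vf/(16\sqrt n)$ and $\xi=\xi_\zeta$. By Lemma \ref{Lem-beta}, $\xi$ is a Borel function of $\beta|_{[0,1]}$. So $\X_T=e^{i\beta_1}\xi$ is a legitimate target, where $\beta_1$ is the value at time $1$. For any control $u$ on the basis $(\cG_t,\beta)$, It\^o's formula gives $X^u=e^{i\beta}v^u$. By conservation of mass,
\begin{equation}\label{cost}
\Phi(u)={\rm const}+\E\Big(\int_0^1|u_t|^2dt-\phi(\zeta\cdot[u])+H(\zeta,u)\Big).
\end{equation}
The symmetries of $H$ give $\rho_t(-z,-a)=-\rho_t(z,a)$ and $\rho_t(z,0)=0$.

\begin{lemma}\label{Lem-cand}
There is an odd control $\hu$ such that $\hu_t=\E_t\eta_t$, where $\eta_t=\zeta+\rho_t(\zeta,\hu)$. It satisfies $\zeta\cdot[\hu]\ge\frac12$ and
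\begin{align}
\tfrac12\theta^k\le|\hu_t|&\le2\theta^k&&(t\in I_k),\label{size}\\
|\E_{t_j}\eta_t-\E_s\eta_t|&\le3\vf\theta^j&&(s\in[t_{j+1},t_j],\ t\in[0,1]).\label{incr}
\end{align}
\end{lemma}

\begin{proof}
Put $u^0=0$ and
\[
u_t^{l+1}=1_{\{t>t_{l+1}\}}\,\E_t\big[\zeta+\rho_t(\zeta,u^l)\big].
\]
By induction, $u^l$ is an odd, $\cH_l$-measurable control. Let $d_l$ be the essential supremum of $\|u^{l+1}-u^l\|_{L^1(0,1)}$. Then $d_0\le1$ and $d_l\le\delta d_{l-1}+2|I_l|=\delta d_{l-1}+t_l$. Hence $d_l\le2t_l$. So $u^l$ converges to an odd control $\hu$ with $\hu_t=\E_t\eta_t$.

Now write
\[
\rho_t(\zeta,\hu)=\sum_{l\ge0}\big(\rho_t(\zeta,u^{l+1})-\rho_t(\zeta,u^l)\big).
\]
The $l$-th term is odd, $\cH_{l+1}$-measurable and bounded by $2\delta t_l$. By Lemma \ref{Lem-decay} and $\theta\ge\frac34$, we get for $s\le t_k$
\[
|\E_s\rho_t(\zeta,\hu)|\le2\delta\sqrt n\,\theta^{k-1}\sum_{l\ge0}(2\theta)^{-l}\le8\delta\sqrt n\,\theta^k=\tfrac12\vf\theta^k .
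\]
Together with \eqref{M}, this gives \eqref{size} and \eqref{incr}. It also gives $|\zeta-\hu_t|\le2\vf(k+1)+\frac12\vf$ on $I_k$. Integrating, $|\zeta-[\hu]|\le5\vf$, and so $\zeta\cdot[\hu]\ge\frac12$.
\end{proof}

\subsection{Global optimality and conclusion}

\begin{proposition}\label{Prop-cal}
Let $u$ be a control on the basis $(\cG_t,\beta)$. Put $\epsilon=1$ if $\zeta\cdot[u]\ge0$, and $\epsilon=-1$ otherwise. Then
\[
\Phi(u)-\Phi(\hu)\ge\frac14\,\E\int_0^1|\epsilon u_t-\hu_t|^2dt .
\]
\end{proposition}

The process $\epsilon u$ is not adapted. The content of the proposition is that this anticipating choice of sign brings no gain.

\begin{proof}
{\it Step 1: reduction.} We have $\phi(\zeta\cdot[u])\le2\zeta\cdot[\epsilon u]$ and $\phi(\zeta\cdot[\hu])=2\zeta\cdot[\hu]$. By evenness and Taylor's formula,
\[
H(\zeta,u)=H(\zeta,\epsilon u)\ge H(\zeta,\hu)-2\int_0^1\rho_t(\zeta,\hu)\cdot(\epsilon u_t-\hu_t)dt-\delta\|\epsilon u-\hu\|_{L^2}^2 .
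\]
Insert these in \eqref{cost}, and use $|u|^2-|\hu|^2=|\epsilon u-\hu|^2+2\hu\cdot(\epsilon u-\hu)$ and $\E_t(\eta_t-\hu_t)=0$. We obtain
\begin{equation}\label{red}
\Phi(u)-\Phi(\hu)\ge\E\int_0^1\big[(1-\delta)|\epsilon u_t-\hu_t|^2-2u_t\cdot w_t\big]dt,
\end{equation}
where $w_t=\E_t[\epsilon(\eta_t-\hu_t)]$. With $\epsilon_t=\E_t\epsilon$, we have
\begin{align*}
\E_t|\epsilon u_t-\hu_t|^2&=|u_t-\epsilon_t\hu_t|^2+(1-\epsilon_t^2)|\hu_t|^2,\\
2u_t\cdot w_t&\le\tfrac12|u_t-\epsilon_t\hu_t|^2+2|w_t|^2+2|\hu_t||w_t| .
\end{align*}
Since $\delta\le\frac14$, it suffices to prove
\begin{equation}\label{Hardy}
\E\int_0^1\big(2|w_t|^2+2|\hu_t||w_t|\big)dt\le\frac12\,\E\int_0^1(1-\epsilon_t^2)|\hu_t|^2dt .
\end{equation}
Put
\[
\nu(t)=\E(1-|\epsilon_t|),\qquad D=\sum_k\theta^{2k}\int_{I_k}\nu\,dt .
\]
The function $\nu$ is nonincreasing, because $|\epsilon_t|$ is a submartingale. By \eqref{size} and $1-\epsilon_t^2\ge1-|\epsilon_t|$, the right side of \eqref{Hardy} is at least $D/8$.

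{\it Step 2: a pointwise bound on $w$.} Let $t\in I_k$. For $0\le j\le k$, put $\tau_j=\max(t,t_{j+1})$ and $\Delta_j=\E_{t_j}\eta_t-\E_{\tau_j}\eta_t$. Then $\eta_t-\hu_t=\sum_{j\le k}\Delta_j$ and $\E_{\tau_j}\Delta_j=0$. By \eqref{incr},
\[
|\E_{\tau_j}[\epsilon\Delta_j]|=\big|\E_{\tau_j}[(\epsilon-{\rm sgn}\,\epsilon_{\tau_j})\Delta_j]\big|\le3\vf\theta^j(1-|\epsilon_{\tau_j}|).
\]
Therefore
\[
|w_t|\le3\vf\sum_{j\le k}\theta^jy_j,\qquad y_j=\E_t(1-|\epsilon_{\tau_j}|)\in[0,1],\qquad\E y_j=\nu(\tau_j).
\]
Set $\Sigma_t=\sum_{j\le k}(4/3)^{k-j}\theta^{2j}y_j$. The Cauchy--Schwarz inequality gives $|w_t|^2\le36\vf^2\Sigma_t$, and \eqref{size} gives $|\hu_t||w_t|\le6\vf\Sigma_t$. Hence
\[
2|w_t|^2+2|\hu_t||w_t|\le13\vf\,\Sigma_t .
\]

{\it Step 3: summation.} We have $\sum_{k>j}(4/3)^{k-j}|I_k|=4|I_{j+1}|$. Since $\nu$ is nonincreasing, $|I_{j+1}|\nu(t_{j+1})\le\int_{I_{j+1}}\nu\,dt$. So
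\[
\E\int_0^1\Sigma_t\,dt=\sum_j\theta^{2j}\Big(\int_{I_j}\nu\,dt+4|I_{j+1}|\nu(t_{j+1})\Big)\le(1+4\theta^{-2})D\le9D .
\]
The left side of \eqref{Hardy} is thus at most $117\vf D\le D/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-No}]
Suppose that (P) has a minimizer in $\Uad$. It is a progressively measurable functional of the Brownian path. Evaluating it at the process $\beta$ of Lemma \ref{Lem-beta} gives an even control $u$ on $(\cG_t,\beta)$, and $\Phi(u)=\Phi_{\inf}$ by \eqref{law}. By Theorem \ref{Thm-Main}(i), $\Phi(\hu)\ge\Phi_{\inf}$. So Proposition \ref{Prop-cal} yields $\epsilon u=\hu$ almost everywhere.

The control $\hu$ is odd, and it does not vanish, by \eqref{size}. Hence $\epsilon$ is odd. Moreover $\epsilon=u_t\cdot\hu_t/|\hu_t|^2$ for almost every $t$, so $\epsilon$ is $\cG_t$-measurable for every $t>0$. Apply Lemma \ref{Lem-decay} to the odd variable $\E[\epsilon\mid\cH_l]$:
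\[
1=\E|\E_{t_k}\epsilon|\le\E\big|\epsilon-\E[\epsilon\mid\cH_l]\big|+\sqrt n\,\theta^{k-l}.
\]
Letting first $k\to\infty$ and then $l\to\infty$ gives a contradiction.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lem-Dual}]
Given $y\in\cA^\rho(s,B)$, let $j(y)\in B^*$ be the element with $(j(y),y)=|y|^s$ and $|j(y)|=|y|^{s-1}$. Put
\[
a(t)=\int_0^t|y|^sdt',\qquad\Psi=1_{\{a>0\}}\,a^{\rho/s-1}j(y).
\]
This process is progressively measurable, and
\[
\int_0^T(\Psi,y)dt=\frac s\rho\,a(T)^{\rho/s},\qquad\int_0^T|\Psi|^{s'}dt=\frac{s-1}{\rho-1}\,a(T)^{\frac{\rho-1}{s-1}}.
\]
So the pairing of $\Psi$ with $y$ is $\frac s\rho\|y\|^\rho$, while the norm of $\Psi$ in $\cA^{\rho'}(s',B^*)$ is $C\|y\|^{\rho-1}$. Together with H\"older's inequality, this shows that $\cA^\rho(s,B)$ embeds isomorphically onto a closed subspace of the dual of $\cA^{\rho'}(s',B^*)$. The latter space is reflexive. By the same computation with the roles exchanged, none of its nonzero elements annihilates that subspace. Hence the embedding is onto.
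\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem-data}]
{\it Step 1: the equation without dispersion and nonlinearity.} Multiply $y\mapsto-\phi(z\cdot y)$ by an even cutoff equal to $1$ near $K$, and extend it periodically. The Fourier series converges in $C^2$. So we can approximate this function in $C^2(K)$, as closely as we wish and for all $z$ at once, by
\[
g_z(y)=\sum_{l=1}^Jc_l(z)\cos(k_l\cdot y),\qquad c_l(-z)=c_l(z)\in\R .
\]
Choose real $\chi_l\in C_c^\infty(\R^d)$ of integral $1$ such that the $2J$ functions $\chi_l(\pm\,\cdot)$ have disjoint supports. Choose an odd $\widetilde V\in C_c^\infty(\R^d;\R^2)$ equal to $k_l$ on the support of $\chi_l$. Choose a real even $\widetilde v_0\in C_c^\infty$ of the prescribed norm which equals a constant $c_0>0$ on all these supports. Put
\[
\widetilde\xi_z(x)=-\frac1{4c_0}\sum_lc_l(z)\big(\chi_l(x)+\chi_l(-x)\big).
\]
Then $-2(e^{-iy\cdot\widetilde V}\widetilde v_0,\widetilde\xi_z)=g_z(y)$.

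{\it Step 2: scaling.} For $0<\ve<1$ set
\[
X_0=\ve^{d/2}\widetilde v_0(\ve\,\cdot),\qquad V=\widetilde V(\ve\,\cdot),\qquad\xi_z=\ve^{d/2}\widetilde\xi_z(\ve\,\cdot).
\]
Then $v^a(t,x)=\ve^{d/2}\widetilde v(t,\ve x)$ and $(v^a(1),\xi_z)=(\widetilde v(1),\widetilde\xi_z)$, where
\[
i\partial_t\widetilde v=a\cdot\widetilde V\widetilde v+f_\ve(\widetilde v),\qquad f_\ve(\widetilde v)=\ve^2\Delta\widetilde v+\lambda\ve^{d(\alpha-1)/2}|\widetilde v|^{\alpha-1}\widetilde v,\qquad\widetilde v(0)=\widetilde v_0 .
\]
For the stated pairs $(d,\alpha)$, the space $H^2$ is an algebra, the nonlinearity is a polynomial in $\widetilde v$ and its conjugate, and $d(\alpha-1)/2\ge1$. The group $S(\ve^2t)$ is unitary on $H^2$.

Let $a$ range over a bounded open subset of $L^1(0,1;\R^2)$ containing $\U$. Gronwall's inequality and a continuity argument show that, for small $\ve$, the solution $\widetilde v$ is bounded in $C([0,1];H^2)$ uniformly in $a$ and $\ve$. It depends smoothly on $a$, by the implicit function theorem. Its first two derivatives in $a$ solve linear equations, so by Gronwall's inequality they are also uniformly bounded in $C([0,1];H^2)$. Now
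\[
\widetilde v(1)=e^{-i[a]\cdot\widetilde V}\widetilde v_0-i\int_0^1e^{-i(\int_t^1a)\cdot\widetilde V}f_\ve(\widetilde v(t))\,dt .
\]
The integral and its first two derivatives in $a$ are $O(\ve)$ in $L^2$. Hence
\[
H(z,a)=g_z([a])+\phi(z\cdot[a])+O(\ve),
\]
and the same holds for two derivatives in $a\in L^1$. Choosing first $g_z$ and then $\ve$, we make $D_aH$ and $D_a^2H$ bounded by $2\delta$ on $\U$.

By Duhamel's formula,
\[
D_a\widetilde v(1)\tilde a=\int_0^1\Pi(1,t)\big(-i\tilde a_t\cdot\widetilde V\widetilde v(t)\big)dt,
\]
where $\Pi$ is the strongly continuous propagator of the linearized equation. So $D_aH$ has a kernel which is continuous in $t$, and the bounds on $\rho_t$ follow.

Finally, $\widetilde V$ is odd and $\widetilde v_0$ is even, so replacing $a$ by $-a$ replaces $\widetilde v(t,x)$ by $\widetilde v(t,-x)$. Since $\widetilde\xi_z$ is even in $x$ and in $z$, the function $H$ is even in $a$ and in $z$.
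\end{proof}

\begin{thebibliography}{99}

\bibitem{A68} E. Asplund, Fr\'echet differentiability of convex functions, {\it Acta Math.} 121 (1968), 31--47.

\bibitem{BMS82} J. M. Ball, J. E. Marsden, M. Slemrod, Controllability for distributed bilinear systems, {\it SIAM J. Control Optim.} 20 (1982), 575--597.

\bibitem{B73} J. Baranger, Existence de solutions pour des probl\`emes d'optimisation non convexes, {\it J. Math. Pures Appl.} 52 (1973), 377--405.

\bibitem{BRZ14} V. Barbu, M. R\"ockner, D. Zhang, Stochastic nonlinear Schr\"odinger equations with linear multiplicative noise: rescaling approach, {\it J. Nonlinear Sci.} 24 (2014), 383--409.

\bibitem{BRZ18} V. Barbu, M. R\"ockner, D. Zhang, Optimal bilinear control of nonlinear stochastic Schr\"odinger equations driven by linear multiplicative noise, {\it Ann. Probab.} 46 (2018), 1957--1999.

\bibitem{BD99} A. de Bouard, A. Debussche, A stochastic nonlinear Schr\"odinger equation with multiplicative noise, {\it Comm. Math. Phys.} 205 (1999), 161--181.

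\bibitem{BM14} Z. Brze\'zniak, A. Millet, On the stochastic Strichartz estimates and the stochastic nonlinear Schr\"odinger equation on a compact Riemannian manifold, {\it Potential Anal.} 41 (2014), 269--315.

\bibitem{CLL13} T. Cass, C. Litterer, T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, {\it Ann. Probab.} 41 (2013), 3026--3050.

\bibitem{C03} T. Cazenave, {\it Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CR22} A. M. G. Cox, B. A. Robinson, SDEs with no strong solution arising from a problem of stochastic control, arXiv:2205.02519.

\bibitem{CLZ22} J. Cui, S. Liu, H. Zhou, Optimal control for stochastic nonlinear Schr\"odinger equation on graph, arXiv:2209.05346.

\bibitem{D12} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$, {\it J. Amer. Math. Soc.} 25 (2012), 429--463.

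\bibitem{D15} B. Dodson, Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state, {\it Adv. Math.} 285 (2015), 1589--1618.

\bibitem{D16a} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=1$, {\it Amer. J. Math.} 138 (2016), 531--569.

\bibitem{D16b} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$, {\it Duke Math. J.} 165 (2016), 3435--3516.

\bibitem{ENJ87} N. El Karoui, D. H. Nguyen, M. Jeanblanc-Picqu\'e, Compactification methods in the control of degenerate diffusions: existence of an optimal control, {\it Stochastics} 20 (1987), 169--219.

\bibitem{ES99} M. \'Emery, W. Schachermayer, A remark on Tsirelson's stochastic differential equation, {\it S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, Springer, 1999, 291--303.

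\bibitem{FX21} C. Fan, W. Xu, Global well-posedness for the defocusing mass-critical stochastic nonlinear Schr\"odinger equation on $\R$ at $L^2$ regularity, {\it Anal. PDE} 14 (2021); arXiv:1810.07925.

\bibitem{FXZ21} C. Fan, W. Xu, Z. Zhao, Long time behavior of stochastic NLS with a small multiplicative noise, arXiv:2111.07212.

\bibitem{H18} F. Hornung, The nonlinear stochastic Schr\"odinger equation via stochastic Strichartz estimates, {\it J. Evol. Equ.} 18 (2018), 1085--1114.

\bibitem{JY77} J. Jacod, M. Yor, \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales, {\it Z. Wahrsch. Verw. Gebiete} 38 (1977), 83--125.

\bibitem{LZ14} Q. L\"u, X. Zhang, {\it General Pontryagin-Type Stochastic Maximum Principle and Backward Stochastic Evolution Equations in Infinite Dimensions}, Springer, 2014.

\bibitem{TVZ08} T. Tao, M. Visan, X. Zhang, Minimal-mass blowup solutions of the mass-critical NLS, {\it Forum Math.} 20 (2008), 881--919.

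\bibitem{T75} B. S. Tsirelson, An example of a stochastic differential equation having no strong solution, {\it Theory Probab. Appl.} 20 (1975), 416--418.

\bibitem{WZ17} H. Wang, J. Zhang, Forward backward SDEs in weak formulation, arXiv:1712.08982.

\bibitem{Z20} D. Zhang, Optimal bilinear control of stochastic nonlinear Schr\"odinger equations: mass-(sub)critical case, {\it Probab. Theory Related Fields} 178 (2020), 69--120; arXiv:1902.03559.

\bibitem{Z23} D. Zhang, Stochastic nonlinear Schr\"odinger equations in the defocusing mass and energy critical cases, {\it Ann. Appl. Probab.} 33 (2023); arXiv:1811.00167.

\end{thebibliography}

\end{document}
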